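\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Hess}{\operatorname{Hess}_b}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\title{A Short Proof Of The Li-Yau Estimate For The CR Heat Equation On Complete Pseudo-Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local Li-Yau type estimate of Dong, Ren and Zhao for the CR heat equation on complete pseudo-Hermitian manifolds with torsion. The proof consists of a change of scale and one application of the maximum principle. It also shows that the coefficient of the time derivative may be any number greater than one. A global estimate and a Harnack inequality follow.
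\end{abstract}

\section{Introduction}

Gradient estimates for the heat equation go back to Li and Yau \cite{LY}. On a complete Riemannian $n$-manifold with $Ric\geq -k$, $k\geq0$, they proved that every positive solution satisfies
\[
\frac{|\nabla u|^2}{u^2}-\delta\frac{u_t}{u}\leq C(n,\delta)\Big(\frac1t+k\Big)\qquad\text{for all }\delta>1 .
\]
Cao and Yau \cite{CaY} obtained an inequality of this type, for $\delta$ above a threshold, for sums of squares of vector fields of step two on closed manifolds. In CR geometry, estimates without torsion appear in \cite{BBBQ,CKL,BG}, and closed manifolds with torsion are considered in \cite{CCL}. Recently Baudoin and Yang \cite{BY2} characterized the inequality on Dirichlet spaces and proved it locally for H\"ormander operators of any step. There the coefficient $\delta$ comes out of the argument and is not prescribed. Gradient estimates on contact Riemannian manifolds are the subject of the preprint \cite{YZZ}, whose full text we were unable to consult.

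Let $(M^{2m+1},HM,J,\theta)$ be a complete pseudo-Hermitian manifold such that, for some $k,k_1\geq0$,
\begin{equation}\label{hyp}
Ric_b+2(m-2)Tor_b\geq -k,\qquad |A|,\ |\nabla_bA|\leq k_1
\end{equation}
(see \S 2 for the notation). Let $u$ be a positive solution of the CR heat equation
\begin{equation}\label{heat}
u_t=\Delta_bu
\end{equation}
on $B_p(2R)\times(0,\infty)$, where $R\geq1$ and the ball is taken in the Webster metric. The main theorem of Dong, Ren and Zhao \cite[Theorem 1.1]{DRZ} states that, if $M$ is noncompact, $\frac12<\lambda<\frac23$ and $\delta>1+\frac{4}{m\lambda(2\lambda-1)}$, then
\begin{equation}\label{drz}
\frac{|\nabla_bu|^2}{u^2}-\delta\frac{u_t}{u}\leq C(m,k,k_1,\lambda,\delta)\Big(1+\frac1t+\frac1{R^\lambda}+\frac1{tR^\lambda}\Big)
\end{equation}
on $B_p(R)\times(0,\infty)$. Since $\lambda(2\lambda-1)<\frac29$, the values of $\delta$ covered are those with $\delta>1+\frac{18}{m}$.

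Let us recall how \eqref{drz} is proved there. Write $f=\ln u$, and let $f_0$ be the derivative of $f$ along the Reeb field. Following Cao and Yau, a multiple of $(1+f_0^2)^\lambda$ is added to $|\nabla_bf|^2-\delta f_t$, and the sum is multiplied by $t$ and by a cut-off function. Different auxiliary functions are used for $t\leq1$ and for $t\geq1$. For each of them, the analysis at the maximum point splits into five cases.

We keep the fractional power of $1+f_0^2$ from \cite{CaY,DRZ}, but argue differently at three points.
\begin{enumerate}
\item Rescaling $\theta$ reduces the problem to one point, at time $1$ and radius $1$. No time weights are then needed.
\item We subtract a barrier instead of multiplying by a cut-off function. The terms that localize the problem are then separate from those that involve $f_t$ and $f_0$.
\item We compare every term with a single quantity $N$, the size of the horizontal Hessian of $f$. The Bochner formula supplies $N^2$, and at the maximum point all unfavourable terms but one are $O(N^{31/16})$.
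\end{enumerate}
For $\delta>1+\frac{13}m$, and hence in the whole range of \eqref{drz}, the one remaining term is absorbed directly, with no division into cases. Adjusting one weight then gives every $\delta>1$. Scaling and barriers are standard devices; the contribution here is the third point and the choice of this weight. The only CR input is the classical Bochner and commutation formulas.

Throughout the paper $K=k+k_1+k_1^{2/3}$.

\begin{theorem}\label{main}
Let $(M^{2m+1},HM,J,\theta)$ be a complete pseudo-Hermitian manifold satisfying \eqref{hyp}, and let $u$ be a positive solution of \eqref{heat} on $B_p(2R)\times(0,\infty)$ with $R\geq1$. For every $\delta>1$ there is a constant $C$, depending only on $m$ and $\delta$, such that
\begin{equation}\label{est}
\frac{|\nabla_bu|^2}{u^2}-\delta\frac{u_t}{u}\leq C\Big(\frac1t+\frac1R+K\Big)
\end{equation}
on $B_p(R)\times(0,\infty)$.
\end{theorem}

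As $R^{-1}\leq R^{-\lambda}$, this contains \eqref{drz}. Letting $R\to\infty$ gives the global estimate.

\begin{theorem}\label{global}
Let $M$, $\delta$ and $C$ be as in Theorem \ref{main}. Every positive solution of \eqref{heat} on $M\times(0,\infty)$ satisfies
\[
\frac{|\nabla_bu|^2}{u^2}-\delta\frac{u_t}{u}\leq C\Big(\frac1t+K\Big).
\]
\end{theorem}

Integration along horizontal curves then gives a Harnack inequality in terms of the Carnot-Carath\'eodory distance $d_{cc}$.

\begin{theorem}\label{harnack}
In the setting of Theorem \ref{global}, for all $x,y\in M$ and $0<t_1<t_2$,
\[
u(x,t_1)\leq u(y,t_2)\Big(\frac{t_2}{t_1}\Big)^{C/\delta}
\exp\Big(\frac{CK}{\delta}(t_2-t_1)+\frac{\delta\,d_{cc}^2(x,y)}{4(t_2-t_1)}\Big).
\]
\end{theorem}

\section{CR Bochner formulas on pseudo-Hermitian manifolds}

We use the conventions of \cite{DRZ}; for background see \cite{DT}. The manifold $M$ is connected, $\theta$ is a contact form with kernel $HM$ and Reeb field $\xi$, and the Levi form $L_\theta(X,X')=d\theta(X,JX')$ is positive definite on $HM$. Norms, completeness, the distance $d$ and the balls $B_p(R)$ refer to the Webster metric $g_\theta=L_\theta+\theta\otimes\theta$.

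Let $\nabla$ be the Tanaka-Webster connection. Its torsion $T_\nabla$ equals $2d\theta\otimes\xi$ on $HM$. Put
\[
\tau X=T_\nabla(\xi,X),\qquad A(X,X')=\langle\tau X,X'\rangle,\qquad Tor_b(X,X')=A(X,JX').
\]
The tensor $A$ is symmetric, and $Ric_b$ is the pseudo-Hermitian Ricci tensor. For a function $h$ we write $h_0=\xi h$. The horizontal parts of its gradient and of $\nabla dh$ are denoted by $\nabla_bh$ and $\Hess h$. The sub-Laplacian is $\Delta_bh=\operatorname{tr}\Hess h=\dv\nabla_bh$, the divergence being taken with respect to $\theta\wedge(d\theta)^m$.

The following identities hold for every smooth $h$ (see \cite{Gr,GL,DT}, and \cite[\S2]{CDRZ} for the present normalization):
\begin{align}
\tfrac12\Delta_b|\nabla_bh|^2&=|\Hess h|^2+\langle\nabla_bh,\nabla_b\Delta_bh\rangle+4\langle J\nabla_bh,\nabla_bh_0\rangle\notag\\
&\quad+(Ric_b+2(m-2)Tor_b)(\nabla_bh,\nabla_bh),\label{boch}\\
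\nabla_\xi\nabla_bh&=\nabla_bh_0-\tau\nabla_bh,\label{comm1}\\
\Delta_bh_0&=(\Delta_bh)_0+2\dv(\tau\nabla_bh).\label{comm2}
\end{align}
Indeed, \eqref{comm2} is the divergence of $[\xi,\nabla_bh]=\nabla_bh_0-2\tau\nabla_bh$, which is a restatement of \eqref{comm1}. The skew part of $\Hess h$ is $\pm h_0\,d\theta$. Keeping only this part and the trace, we get
\begin{equation}\label{hess}
|\Hess h|^2\geq\frac1{2m}(\Delta_bh)^2+2mh_0^2 .
\end{equation}

\emph{From here until the proof of Theorem \ref{main}, we assume that $M$ is complete and satisfies \eqref{hyp} with $k=k_1=1$.} In particular,
\begin{equation}\label{div}
|\dv(\tau\nabla_bh)|\leq C(m)\big(|\Hess h|+|\nabla_bh|\big).
\end{equation}

We need the sub-Laplacian comparison theorem of Chong, Dong, Ren and Zhang \cite[Theorem 1.1]{CDRZ}, which is also used in \cite{DRZ}. To keep the paper self-contained, we deduce it from the formulas above. Baudoin and Yang \cite{BY1} also obtain comparison theorems from the sum of the horizontal and vertical Bochner formulas.

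\begin{lemma}\label{comparison}
Let $o\in M$ and $r=d(o,\cdot)$. Away from $o$ and its cut locus,
\[
\Delta_br\leq\frac{4m}{r}+C(m).
\]
\end{lemma}

\begin{proof}
Apply $\frac12\Delta_b$ to $|\nabla_br|^2+r_0^2=1$. By \eqref{boch} and \eqref{comm2},
\begin{align*}
0\geq{}&\langle\nabla r,\nabla\Delta_br\rangle+|\Hess r|^2+\big(|\nabla_br_0|^2-4|\nabla_br_0|\big)\\
&-1-2|\dv(\tau\nabla_br)|.
\end{align*}
The bracket is at least $-4$, so \eqref{div} gives $\langle\nabla r,\nabla\Delta_br\rangle+\frac12|\Hess r|^2\leq C(m)$. By \eqref{hess}, along a minimizing unit speed geodesic from $o$ the function $y=\Delta_br$ satisfies $4my'\leq c^2-y^2$, with $c=c(m)>0$. If $y>c$ at some point, then $y>c$ at all earlier points, and there $\big((y-c)^{-1}\big)'\geq\frac1{4m}$. Hence $y\leq c+4m/r$.
\end{proof}

\section{Li-Yau type gradient estimates}

Let $u$ be a positive solution of \eqref{heat}; it is smooth by hypoellipticity. Fix $\delta>1$ and put
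\[
f=\ln u,\qquad Y=|\nabla_bf|^2,\qquad \cL=\Delta_b+2\langle\nabla_bf,\nabla_b\,\cdot\,\rangle-\partial_t ,
\]
so that $f_t=\Delta_bf+Y$. For $0<a\leq1$ we consider the auxiliary function
\[
\cF_a=aY+a^{-1}V-\delta f_t,\qquad\text{where }V=(1+f_0^2)^{5/8}.
\]
Only $a=1$ is needed for \eqref{drz}. All terms will be measured against
\[
N=\Big(1+\frac1{2m}|\Hess f|^2\Big)^{1/2}\geq1 .
\]
By \eqref{hess},
\begin{equation}\label{N}
1+f_0^2\leq N^2,\qquad V\leq N^{5/4},\qquad|\Delta_bf|\leq2mN .
\end{equation}
Substituting $f_t=\Delta_bf+Y$ into $\cF_a$, we therefore have
\begin{equation}\label{key}
\cF_a+(\delta-1)Y\leq a^{-1}V+2m\delta N .
\end{equation}

\begin{lemma}\label{evolution}
There is a constant $C=C(m)$ such that
\[
\cL\cF_a\geq4a\big(mN^2-13a^2YN^{3/4}\big)-\frac CaN^{1/4}(N+Y).
\]
\end{lemma}

\begin{proof}
Differentiate $f_t=\Delta_bf+Y$ in $t$, along $\nabla_bf$, and along $\xi$. With \eqref{boch}--\eqref{comm2} this gives, respectively,
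\begin{align*}
\cL f_t&=0,\\
\cL Y&\geq4m(N^2-1)-8Y^{1/2}|\nabla_bf_0|-2Y,\\
\cL f_0&=2\dv(\tau\nabla_bf)+2A(\nabla_bf,\nabla_bf).
\end{align*}
In particular $|\cL f_0|\leq C(N+Y)$, by \eqref{div}. The function $\chi(z)=(1+z^2)^{5/8}$ satisfies $|\chi'|\leq\frac54(1+z^2)^{1/8}$ and $\chi''\geq\frac5{16}(1+z^2)^{-3/8}$. Thus, by \eqref{N},
\[
\cL V=\chi''(f_0)|\nabla_bf_0|^2+\chi'(f_0)\cL f_0\geq\tfrac5{16}N^{-3/4}|\nabla_bf_0|^2-CN^{1/4}(N+Y).
\]
Now form $a\cL Y+a^{-1}\cL V$ and complete the square:
\[
\frac5{16a}N^{-3/4}|\nabla_bf_0|^2-8aY^{1/2}|\nabla_bf_0|\geq-\frac{256}5a^3YN^{3/4}\geq-52a^3YN^{3/4}.\qedhere
\]
\end{proof}

We can now prove the estimate at unit scale.

\begin{proposition}\label{unit}
If $u$ is a positive solution of \eqref{heat} in a neighbourhood of $\overline{B_o(1)}\times[0,1]$, then $Y-\delta f_t\leq C(m,\delta)$ at $(o,1)$.
\end{proposition}

\begin{proof}
Let $r=d(o,\cdot)$ and
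\[
\Omega=\{(x,t):r(x)^2<t\leq1\},\qquad w=(t-r^2)^{-40},\qquad\mu_a=\max_\Omega\,(\cF_a-w).
\]
The maximum exists because $\overline\Omega$ is compact and $w\to\infty$ as $t-r^2\to0$. At $(o,1)$ we have $Y-\delta f_t\leq\mu_1+1$. So it suffices to bound $\mu_a$ from above for some $a$ with $\mu_a\geq\mu_1$. We choose $a$ at the end. It will be $1$ or a number determined by $\delta$, so all constants $C$ below depend only on $m$ and $\delta$.

We may assume that $\mu_a>0$. From now on we work at a point $(x_1,t_1)$ where $\mu_a$ is attained. There $0<w<\cF_a$, so \eqref{key} and \eqref{N} give
\begin{equation}\label{size}
w,\ \cF_a,\ Y\leq CN^{5/4}.
\end{equation}
Hence \emph{it is enough to show that $N\leq C$.}

We may suppose that $r^2$ is smooth near $x_1$, with $|\nabla_br^2|\leq2$ and $\Delta_br^2\leq C$ at $x_1$. If $x_1$ is not a cut point of $o$, this follows from Lemma \ref{comparison} (by continuity if $x_1=o$). Otherwise we use Calabi's trick \cite{Ca}: replace $r$ by $r(q)+d(q,\cdot)$, where $q$ is the midpoint of a minimizing geodesic from $o$ to $x_1$. This function is smooth near $x_1$ and is at least $r$, with equality at $x_1$. So $(x_1,t_1)$ remains a local maximum point, and Lemma \ref{comparison} with base point $q$ gives the same bounds.

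Since $0<t-r^2\leq1$, these bounds and \eqref{size} yield
\begin{align*}
\cL w&=\frac{1640\,|\nabla_br^2|^2}{(t-r^2)^{42}}+\frac{40\big(\Delta_br^2+2\langle\nabla_bf,\nabla_br^2\rangle+1\big)}{(t-r^2)^{41}}\\
&\leq C(1+Y^{1/2})\,w^{21/20}\leq CN^{\frac58+\frac{21}{16}}=CN^{31/16}.
\end{align*}
Also $N^{1/4}(N+Y)\leq CN^{3/2}$. At the maximum point $\cL\cF_a\leq\cL w$, so Lemma \ref{evolution} gives
\begin{equation}\label{final}
mN^2\leq13a^2YN^{3/4}+CN^{31/16}.
\end{equation}

If $\delta>1+\frac{13}m$, take $a=1$. By \eqref{key} and \eqref{N},
\[
13YN^{3/4}\leq\frac{13}{\delta-1}N^2+CN^{7/4}.
\]
As $\frac{13}{\delta-1}<m$, inequality \eqref{final} forces $N\leq C$. This completes the proof for all the values of $\delta$ that occur in \eqref{drz}.

For an arbitrary $\delta>1$, put $\epsilon=\min\{\frac1{26},\frac{\delta-1}2\}$ and choose $a\in\{\epsilon,1\}$ with $\mu_a=\max\{\mu_\epsilon,\mu_1\}$. Then $\cF_a=\max\{\cF_\epsilon,\cF_1\}$ at $(x_1,t_1)$, while
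\[
\cF_1-\cF_\epsilon=(1-\epsilon)(Y-\epsilon^{-1}V).
\]
If $a=\epsilon$, it follows that $\epsilon Y\leq V\leq N^{5/4}$, and so $13a^2YN^{3/4}\leq\frac12N^2$. If $a=1$, it follows that $V\leq\epsilon Y\leq\frac{\delta-1}2Y$, and so $Y\leq CN$ by \eqref{key}. Either way \eqref{final} forces $N\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now $k$ and $k_1$ are arbitrary. Fix $o\in B_p(R)$ and $t>0$, and set
\[
s=\Big(\frac2t+\frac1R+K\Big)^{-1},\qquad\tilde\theta=s^{-1}\theta,\qquad\tilde u(x,\sigma)=u\big(x,t+s(\sigma-1)\big).
\]
For $\tilde\theta$, the Levi form is $s^{-1}L_\theta$, the Reeb field is $s\xi$, and the sub-Laplacian is $s\Delta_b$. The connection $\nabla$ and the bilinear forms $A$, $Ric_b$, $Tor_b$ on $HM$ do not change. Hence $\tilde u$ solves the CR heat equation of $\tilde\theta$. Moreover, the three bounds $k,k_1,k_1$ in \eqref{hyp} become $sk$, $sk_1$ and $s^{3/2}k_1$, each of which is at most $1$.

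Since $s\leq R\leq R^2$, we have
\[
g_{\tilde\theta}=s^{-1}L_\theta+s^{-2}\theta\otimes\theta\geq R^{-2}g_\theta .
\]
So $g_{\tilde\theta}$ is complete, and its closed unit ball about $o$ lies in $B_p(2R)$. Since $s\leq t/2$, the function $\tilde u$ is defined for all $\sigma>-1$. Proposition \ref{unit} therefore applies to $\tilde\theta$ and $\tilde u$, and says that
\[
s\Big(\frac{|\nabla_bu|^2}{u^2}-\delta\frac{u_t}u\Big)(o,t)\leq C(m,\delta).
\]
This proves \eqref{est}.
\end{proof}

\begin{remark}
The exponent $\frac58$ is only a convenient choice. With $V=(1+f_0^2)^\lambda$, the lower bound for $\chi''$ needs $\lambda>\frac12$. The product $Y^{1/2}w$ is $O(N^{3\lambda})$, which is of lower order than $N^2$ when $\lambda<\frac23$. This accounts for the interval in \eqref{drz}.
\end{remark}

\begin{remark}
Noncompactness was not used, so closed manifolds are included. On a complete Sasakian manifold with $Ric_b\geq0$ we may take $K=0$, and Theorem \ref{global} gives the bound $C(m,\delta)/t$ for every $\delta>1$. We make no claim about $\delta=1$.
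\end{remark}

\section{Harnack inequality}

The passage from Theorem \ref{global} to Theorem \ref{harnack} is the classical one of \cite{LY}.

\begin{proof}[Proof of Theorem \ref{harnack}]
Let $\gamma:[t_1,t_2]\to M$ be a horizontal curve from $x$ to $y$, of constant speed and of length $\ell$. With $f=\ln u$, Theorem \ref{global} gives
\begin{align*}
\frac d{dt}f(\gamma(t),t)&\geq\langle\nabla_bf,\dot\gamma\rangle+\frac1\delta|\nabla_bf|^2-\frac C\delta\Big(\frac1t+K\Big)\\
&\geq-\frac{\delta\ell^2}{4(t_2-t_1)^2}-\frac C\delta\Big(\frac1t+K\Big).
\end{align*}
Integrate over $[t_1,t_2]$, let $\ell\to d_{cc}(x,y)$, and exponentiate.
\end{proof}

\begin{remark}
The heat kernel upper bound in \cite[Theorem 1.4]{DRZ} uses the gradient estimate only through the Harnack inequality, which Theorem \ref{harnack} supplies. We do not repeat that deduction.
\end{remark}

\end{document}
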